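\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Two weight $L^p$ inequalities for square functions]{A characterization of two weight $L^p$ inequalities for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$, we characterize the pairs of Radon measures for which the Littlewood--Paley $g$-function, the Lusin area function, or Wilson's intrinsic square function is bounded from $L^p(\sigma)$ to $L^p(w)$. If $p\le2$, testing on indicators of cubes is enough. If $p>2$ it is not, and one further scalar condition completes the characterization. The proof uses a pointwise domination by testing functions and a good-$\lambda$ estimate for the vertical $g$-function.
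\end{abstract}

\maketitle

\section{Introduction}

For which pairs of weights is a square function bounded from $L^p(\sigma)$ to $L^p(w)$? Sufficient conditions of $A_p$ type have been refined many times. We mention Lerner's sharp one weight bound \cite{Lerner}, the $A_p$-$A_\infty$ and entropy bounds of Lacey--Li \cite{LL}, which build on Treil--Volberg \cite{TV}, and their extension by Hyt\"onen--Li \cite{HLi}. See also the recent separated bump theorem of Zhou \cite{Zhou}. The motivating question of \cite{LL} is how weak such a condition can be. We give necessary and sufficient conditions, for all $1<p<\infty$ and with no assumption on the two measures.

We first define the operators. Let $P_t$ be the Poisson kernel of $\R^n$, and let $\mu$ be a finite signed measure with compact support. The vertical $g$-function is
\[
g\mu(x)=\Big(\int_0^\infty|t\partial_tP_t*\mu(x)|^2\frac{dt}t\Big)^{1/2}.
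\]
For $0<\alpha\le1$, let $\mathcal C_\alpha$ consist of the functions $\varphi$ supported in the closed unit ball with $\int\varphi=0$ and $|\varphi(x)-\varphi(x')|\le|x-x'|^\alpha$. Wilson's intrinsic square function \cite{Wilson} is
\[
G_\alpha\mu(x)=\Big(\int_0^\infty\int_{|z|<1}\sup_{\varphi\in\mathcal C_\alpha}|\varphi_t*\mu(x+tz)|^2\,dz\frac{dt}t\Big)^{1/2}.
\]
To treat these together, let $X$ be a Banach space, $K:\R^n\to X$, $K_t(x)=t^{-n}K(x/t)$, and
\[
S\mu(x)=\Big(\int_0^\infty\|K_t*\mu(x)\|^2\frac{dt}t\Big)^{1/2}.
\]
We call $S$ \emph{admissible} if $X$ is a Hilbert space or $K$ has compact support, and if for some $0<\gamma\le\frac12$,
\begin{gather}
\|K(x)\|+\sup_{0<|h|\le1}\frac{\|K(x+h)-K(x)\|}{|h|^\gamma}\lesssim(1+|x|)^{-n-2\gamma},\label{e:K}\\
g\mu(x)\lesssim S\mu(x)\qquad\text{for all $\mu$ and $x$.}\label{e:D}
\end{gather}

The classical square functions are admissible. This is clear for $g$ and for its version with the full gradient. For the heat $g$-function, \eqref{e:D} follows by subordination. The Lusin area function of any aperture, and $g_\lambda^*$ with $\lambda>2$, have the kernel $K(x)=(\nabla P)(x+\cdot\,,1)$ with values in $L^2$ of a ball, respectively in $L^2((1+|z|)^{-n\lambda}dz)$. For them \eqref{e:D} is the mean value inequality. For $G_\alpha$, take $X=L^2(B(0,1);C(\mathcal C_\alpha))$ and $K(x)(z,\varphi)=\varphi(x+z)$. Then \eqref{e:D} is Wilson's pointwise domination \cite{Wilson}, whose proof applies to measures.

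Let $\sigma$ and $w$ be Radon measures on $\R^n$. Cubes are half-open, with sides parallel to the axes, and $\avg\mu_Q=\mu(Q)/|Q|$. Let $\cN$ and $\cT$ be the best constants in
\begin{align*}
\|S(f\sigma)\|_{L^p(w)}&\le\cN\|f\|_{L^p(\sigma)},&&\text{$f$ bounded with compact support,}\\
\int_QS(\sigma\one_Q)^p\,dw&\le\cT^p\sigma(Q),&&\text{$Q$ a cube.}
\end{align*}

For $p=2$, the norm inequality was characterized by testing conditions in \cite{NTV} for the dyadic square function, by Lacey--Li \cite{LLg} for $g$ and $G_\alpha$, and in \cite{CLX} for $g^*_\lambda$. For $p\ne2$, Vuorinen \cite{Vuorinen} characterized the dyadic square function by \emph{quadratic} conditions, which must be checked on all sequences of coefficients indexed by cubes. He also showed that the quadratic $A_p$ condition is strictly stronger than the usual one. For Riesz transforms, testing on cubes is known to be insufficient when $p\neq2$ \cite{ALSU}. To our knowledge, no characterization was known for any of the continuous square functions above when $p\ne2$. Our first result says that the $L^2$ theorem persists on the whole range $1<p\le2$.

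\begin{Theorem}\label{thm:1}
Let $S$ be admissible and $1<p\le2$. Then $\cN\simeq\cT$. Equivalently, $\cN<\infty$ if and only if
\[
[w,\sigma]_{A_p}:=\sup_Q\avg w_Q\avg\sigma_Q^{p-1}<\infty
\]
and, uniformly over all cubes $Q$,
\[
\int_Q\Big(\int_0^{\ell(Q)}\|K_t*(\sigma\one_Q)(x)\|^2\frac{dt}t\Big)^{p/2}dw(x)\lesssim\sigma(Q).
\]
\end{Theorem}

For $p>2$ there is a second condition, which again involves only the functions $S(\sigma\one_R)$. Put $\frac1r=\frac12-\frac1p$ and
\[
\tau(R)=\Big(\frac1{\sigma(R)}\int_RS(\sigma\one_R)^2\,dw\Big)^{1/2},
\]
with $\tau(R)=0$ if $\sigma(R)=0$. Let $\cD(Q)$ be the dyadic subcubes of $Q$, and let $\cT_*$ be the best constant in
\[
\int_Q\sup_{R\in\cD(Q)}\tau(R)^r\one_R\,d\sigma\le\cT_*^r\,w(Q),\qquad\text{$Q$ a cube.}
\]

\begin{Theorem}\label{thm:2}
Let $S$ be admissible and $2<p<\infty$. Then $\cN\simeq\cT+\cT_*$. Either one of $\cT$, $\cT_*$ can be finite while the other is infinite. In particular, Theorem~\ref{thm:1} fails for every $p>2$.
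\end{Theorem}

The implied constants depend only on $n$, $p$ and $S$. The critical index $p=2$ is the one that appears in the $A_p$-$A_\infty$ bounds of \cite{LL}. Conditions with the exponent $r/2=(p/2)'$ also occur for positive dyadic operators in \cite{HLi}, and for dyadic paraproducts in the work of Lai--Treil \cite{LT}.

Concerning the proofs, we dominate $S(f\sigma)$ pointwise by testing functions and an oscillation term. This uses Whitney decompositions of level sets, in the manner of Sawyer \cite{Sawyer2}. As in \cite{LLg}, the sign of $\partial_tP_t$ controls the tails. The oscillation term is bounded by Vuorinen's quadratic $A_p$ constant. The main point is that for $p<2$ this constant is controlled by the scalar testing constant $\cT$. We pigeonhole the $A_p$ ratio, as in \cite{LL}, and apply a good-$\lambda$ estimate of the type in \cite{GW}. That estimate is needed for the vertical $g$-function, with information at only one point of each cube. We prove it in Section~\ref{s:good} by a sampling argument.

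\section{Proof of Theorem~\ref{thm:1}}\label{s:1}

Clearly $\cT\le\cN$, so assume $\cT<\infty$. Until we come to Theorem~\ref{thm:quad}, $1<p<\infty$ is arbitrary. By \eqref{e:D}, adjoining the kernel of $g$ to $K$ as a new coordinate changes $S$ by a bounded factor. In proving upper bounds for $\cN$ we may therefore assume that
\[
|t\partial_tP_t*\mu|\le\|K_t*\mu\|.
\]

We begin with some facts about $u(x,t)=P_t*\mu(x)$ for $\mu\ge0$. We use Harnack's inequality freely. The formula
\[
t\partial_tP_t(x)=\Big(1-\frac{(n+1)t^2}{t^2+|x|^2}\Big)P_t(x)
\]
shows that $t\partial_tP_t\le-\frac35P_t$ for $|x|\le t/2$. So if $\mu$ is carried by a cube $Q$, then
\begin{equation}\label{e:low}
\avg\mu_Q^2\lesssim\int_{\ell(Q)}^\infty|t\partial_tu(x,t)|^2\frac{dt}t,\qquad x\in Q.
\end{equation}
Consequently
\begin{equation}\label{e:Ap}
[w,\sigma]_{A_p}\lesssim\cT^p.
\end{equation}
Also $\int_{\ell(Q)}^\infty\|K_t*(\sigma\one_Q)\|^2\frac{dt}t\lesssim\avg\sigma_Q^2$, so the two forms of Theorem~\ref{thm:1} are equivalent.

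The same formula gives $P_s\le2s\partial_sP_s+Cs^{-n}\one_{B(0,2\sqrt ns)}$. Choose $s\in[\frac t{4\sqrt n},\frac t{2\sqrt n}]$ to minimize $|s\partial_su(x,s)|$. Since $u(x,t)\simeq u(x,s)$,
\begin{equation}\label{e:ball}
u(x,t)\lesssim\frac{\mu(B(x,t))}{t^n}+\Big(\int_{t/(4\sqrt n)}^t|s\partial_su(x,s)|^2\frac{ds}s\Big)^{1/2}.
\end{equation}
For $\rho\ge4\sqrt n$ and $k\in\mathbb Z$, write
\[
b_k\mu(x)=\rho^{-kn}\mu(B(x,\rho^k)),\qquad g_k\mu(x)=\Big(\int_{\rho^{k-2}}^{\rho^k}|t\partial_tu(x,t)|^2\frac{dt}t\Big)^{1/2}.
\]
We have $b_k\mu(x)\le C_nu(x,\rho^k)$ and $u(x,\rho^k)\le u(x,\rho^{k-1})+\sqrt{\log\rho}\;g_k\mu(x)$. Hence \eqref{e:ball} yields
\begin{equation}\label{e:drop}
b_k\mu\le C_0\,b_{k-1}\mu+C_\rho\,g_k\mu,
\end{equation}
where $C_0$ depends only on $n$. Fix $\rho$ so that $\rho^\gamma\ge4C_0$.

\medskip
Let $\cD^0$ be the standard dyadic grid. The cubes $3Q$, $Q\in\cD^0$, form $3^n$ dyadic grids $\cD^1,\dots,\cD^{3^n}$; see \cite{LN}. Let $\avg f_R^\sigma$ be the $\sigma$-average of $f$ on $R$, taken to be $0$ if $\sigma(R)=0$. Let $M_\sigma$ be the maximal operator formed with these averages over the $3^n$ grids. It is bounded on $L^p(\sigma)$. Define
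\[
O(R)=\sup_\varphi\frac1{|R|}\Big|\int_R\varphi\,(f-\avg f_R^\sigma)\,d\sigma\Big|,
\]
where the supremum is over all $\varphi$ with $|\varphi(y)-\varphi(y')|\le(|y-y'|/\ell(R))^\gamma$. By the Hahn--Banach theorem, $O(R)$ also bounds these integrals for $X$-valued $\varphi$.

If $\cR$ is a family of cubes from one grid and $x\in R\in\cR$, let $\ell_R(x)$ be the side length of the largest $R'\in\cR$ with $x\in R'\subsetneq R$. Put $\ell_R(x)=0$ if there is no such cube.

\begin{Lemma}\label{l:dom}
There is a constant $0<c\le1$ with the following property. Let $f$ be bounded with compact support, and $k_1\in\mathbb Z$. There are boundedly many families $\cR$, each contained in one grid, and numbers $a_R>0$, such that
\begin{enumerate}
\item $a_{R'}\ge a_R$ whenever $R'\subset R$ belong to the same family;
\item $\sum_{R\in\cR}a_R^q\one_{3R}\lesssim_q(M_\sigma f)^q$ for every $q>0$;
\item for every $x$ with $\operatorname{supp}f\subset B(x,\rho^{k_1-1})$,
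\[
\int_0^{\rho^{k_1}}\|K_t*(f\sigma)(x)\|^2\frac{dt}t\lesssim\sum_{i=1}^{3^n}\sum_{R\in\cD^i}O(R)^2\one_R(x)+\sum_\cR\sum_{R\in\cR}u_R(x)^2,
\]
where
\begin{equation}\label{e:uR}
u_R(x)^2=a_R^2\one_R(x)\int_{c\ell_R(x)}^\infty\|K_t*(\sigma\one_R)(x)\|^2\frac{dt}t.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $\int|f|\,d\sigma>0$ and that there are points $x$ as in (3). Put $A=13\sqrt n$. Let $\Omega_l$ be the interior of the union of all $R\in\cD^1\cup\dots\cup\cD^{3^n}$ with $\ell(R)\le6A\rho^{k_1}$ and $\avg{|f|}_R^\sigma>2^l$. This set has diameter $\lesssim\rho^{k_1}$, and it is empty for large $l$.

Let $\mathcal W_l$ be the maximal cubes $J\in\cD^0$ with $11J\subset\Omega_l$. They partition $\Omega_l$. Let $J_l(x)$ be the one containing $x$, with $\ell(J_l(x))=0$ if $x\notin\Omega_l$. Then $\ell(J_l(x))$ is nonincreasing in $l$. If $J\in\mathcal W_l$ and $x\in9J$, then
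\[
\ell(J)\simeq\operatorname{dist}(x,\Omega_l^c)\simeq\ell(J_l(x)).
\]
In particular $\sum_{J\in\mathcal W_l}\one_{9J}\lesssim\one_{\Omega_l}$.

Our cubes are the triples $R=3J$ with $J\in\bigcup_l\mathcal W_l$. We set $a_R=2^l$, where $l$ is the largest index with $J\in\mathcal W_l$. Then (2) holds. Split these cubes into families according to their grid and to $\log_2\ell(J)$ modulo a large integer $N_0$. Suppose that $x\in R'\subsetneq R$, with $R',R$ in one family, $a_R=2^l$ and $a_{R'}=2^{l'}$. Then
\[
\ell(J_{l'}(x))\simeq\ell(R')\le2^{-N_0}\ell(R)\simeq2^{-N_0}\ell(J_l(x)).
\]
For large $N_0$ this forces $l'>l$, which proves (1). It also shows that
\begin{equation}\label{e:trunc}
\ell_R(x)\lesssim\ell(J_{l+1}(x)),\qquad x\in R,\quad a_R=2^l.
\end{equation}

Fix $x$ as in (3). All indices $j,k$ below are at most $k_1$. Put $B_k=B(x,\rho^k)$ and $s_k=b_k\sigma(x)$. Let $R_k$ be the triple of the cube in $\cD^0$ that contains $x$ and has side length in $[A\rho^k,2A\rho^k)$. Put $m_k=\avg f_{R_k}^\sigma$ and $O_k=O(R_k)$. Let $\varphi$ be a Lipschitz bump between $\one_{B_{k-1}}$ and $\one_{2B_{k-1}}$. Integrating it against $f-m_k$ and against $f-m_{k-1}$, we find that
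\begin{equation}\label{e:mk}
s_{k-1}|m_k-m_{k-1}|\lesssim O_k+O_{k-1}.
\end{equation}

If $\avg{|f|}^\sigma_{R_k}>2^l$, then $B(x,A\rho^k)\subset\Omega_l$, and so $\ell(J_l(x))\ge\rho^k$. For $k=k_1$ this happens for some $l$. We may therefore define $l(k)$ as the largest $l$ with $\ell(J_l(x))\ge\rho^k$. It is nonincreasing in $k$, and
\[
|m_k|\le2^{l(k)+1}.
\]
Put $\mu_l=\sigma\one_{3J_l(x)}$. Then $\mu_{l(k)}$ agrees with $\sigma$ on $B_k$. Let $v_k=2^{l(k)}\avg\sigma_{3J_{l(k)}(x)}$ if $k$ is the largest index at which $l(\cdot)$ takes the value $l(k)$, and $v_k=0$ otherwise. Set
\[
z_k=O_k+v_k+2^{l(k)}g_k\mu_{l(k)}(x).
\]
We claim that for $\rho^{j-1}<t\le\rho^j$,
\begin{equation}\label{e:claim}
\|K_t*(f\sigma)(x)\|\lesssim2^{l(j)}\|K_t*\mu_{l(j)}(x)\|+\sum_{k\ge j}\rho^{-\gamma(k-j)}z_k.
\end{equation}

Write $l=l(j)$, and let $\kappa$ be the largest $k$ with $l(k)=l$. Then $\ell(J_l(x))\simeq\rho^\kappa$; when $\kappa=k_1$, this uses the bound on the diameter of $\Omega_l$. Take $\chi_k$ with $\one_{B_{k-1}}\le\chi_k\le\one_{B_k}$ and Lipschitz constant $\lesssim\rho^{-k}$. Put
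\[
\Phi_j(y)=K_t(x-y)\chi_j(y),\qquad\Phi_k(y)=K_t(x-y)(\chi_k-\chi_{k-1})(y)\quad(k>j).
\]
By \eqref{e:K}, the function $\rho^{kn}\rho^{\gamma(k-j)}\Phi_k$ is bounded and $\gamma$-H\"older at scale $\rho^k$, uniformly. It is supported in $B_k$. Thus
\[
\Big\|\int\Phi_k(f-m_k)\,d\sigma\Big\|\lesssim\rho^{-\gamma(k-j)}O_k,\qquad\Big\|\int\Phi_k\,d\sigma\Big\|\lesssim\rho^{-\gamma(k-j)}s_k.
\]
Moreover
\[
\sum_{k=j}^\kappa\int\Phi_k\,d\sigma=K_t*\mu_l(x)-K_t*((1-\chi_\kappa)\mu_l)(x),
\]
and the last term has norm $\lesssim\rho^{-\gamma(\kappa-j)}\avg\sigma_{3J_l(x)}$. Define
\[
y_k=s_k|m_k-m_j|\quad(j\le k\le\kappa),\qquad y_k=s_k|m_k|\quad(k>\kappa).
\]
Since $K_t*(f\sigma)(x)=\sum_{k\ge j}\int\Phi_kf\,d\sigma$, we obtain \eqref{e:claim} with the additional term $\sum_{k\ge j}\rho^{-\gamma(k-j)}y_k$ on the right. To remove this term, we show that
\begin{equation}\label{e:rec}
y_k\le2C_0y_{k-1}+C(z_k+z_{k-1}),\qquad k>j.
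\end{equation}

Suppose first that $s_k>2C_0s_{k-1}$. Then \eqref{e:drop} applied to $\mu_{l(k)}$ gives $s_k\lesssim g_k\mu_{l(k)}(x)$. Also $y_k\lesssim2^{l(k)}s_k$, because $l(k)=l$ for $j\le k\le\kappa$. So $y_k\lesssim z_k$. Suppose next that $s_k\le2C_0s_{k-1}$. Then \eqref{e:rec} follows from \eqref{e:mk}; for $k=\kappa+1$ we also use $s_\kappa|m_j|\lesssim v_\kappa$. As $y_j=0$ and $\rho^\gamma\ge4C_0$, inequality \eqref{e:rec} gives
\[
\sum_{k\ge j}\rho^{-\gamma(k-j)}y_k\lesssim\sum_{k\ge j}\rho^{-\gamma(k-j)}z_k,
\]
and \eqref{e:claim} is proved.

Square \eqref{e:claim}, integrate in $t$, and sum over $j$ using Young's inequality. If $l(k)=l$, then $R=3J_l(x)$ has $a_R=2^l$, and $\rho^{k-2}>\rho^{-2}\ell(J_{l+1}(x))\ge c\ell_R(x)$ by \eqref{e:trunc}. Using \eqref{e:low} for $v_k$, we see that the terms with $l(k)=l$, other than the $O_k$, contribute at most $Cu_R(x)^2$. This is (3).
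\end{proof}

Let $\cQ$ be the quadratic $A_p$ constant, that is, the best constant in
\[
\Big\|\Big(\sum_{R\in\cD}\avg{f_R\sigma}_R^2\one_R\Big)^{1/2}\Big\|_{L^p(w)}\le\cQ\Big\|\Big(\sum_{R\in\cD}f_R^2\Big)^{1/2}\Big\|_{L^p(\sigma)},
\]
over all dyadic grids $\cD$ and all functions $f_R\ge0$. On $R$, expand $f-\avg f^\sigma_R$ in the $\sigma$-martingale differences $\Delta_Pf$, $P\subset R$. Each of these has $\sigma$-integral zero. Hence
\[
O(R)\lesssim\sum_{i\ge0}2^{-i\gamma}\avg{f_{R,i}\sigma}_R,\qquad f_{R,i}=\sum_{P\subset R,\ \ell(P)=2^{-i}\ell(R)}|\Delta_Pf|.
\]
For each $i$ we have $\sum_Rf_{R,i}^2=\sum_P|\Delta_Pf|^2$. So Burkholder's square function inequality \cite{Burkholder} gives
\begin{equation}\label{e:osc}
\Big\|\Big(\sum_{R\in\cD}O(R)^2\one_R\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\cQ\|f\|_{L^p(\sigma)}.
\end{equation}

To estimate $\cQ$ we use two lemmas. The first is a form of Sawyer's theorem \cite{Sawyer1}.

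\begin{Lemma}\label{l:saw}
Let $\nu_1,\nu_2$ be Radon measures and $1<q<\infty$. Let $c_R\ge0$ be indexed by a dyadic grid, and suppose that
\[
\int_Q\sup_{R\subset Q}c_R^q\one_R\,d\nu_2\le B^q\nu_1(Q)
\]
for all $Q$ in the grid. Then $\|\sup_Rc_R\avg h_R^{\nu_1}\one_R\|_{L^q(\nu_2)}\lesssim B\|h\|_{L^q(\nu_1)}$ for all $h\ge0$.
\end{Lemma}

\begin{proof}
We may work with finitely many cubes $R$. Let $\mathcal F_i$ be the maximal ones with $\avg h^{\nu_1}_R>2^i$. The $q$th power of the left side is at most $\sum_i2^{(i+1)q}B^q\sum_{Q\in\mathcal F_i}\nu_1(Q)$. The dyadic maximal theorem finishes the proof.
\end{proof}

The second is the good-$\lambda$ estimate. It is proved in Section~\ref{s:good}.

\begin{Lemma}\label{l:good}
Let $0<\beta<1$ and $0<\epsilon\le1$. Let $\mu\ge0$ and $u(x,t)=P_t*\mu(x)$. Let $\mathcal E\subset\cD(R)$ be a finite family of disjoint cubes. Suppose that each $I\in\mathcal E$ contains a point $x_I$ with
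\[
g\mu(x_I)\le\epsilon,\qquad u(x_I,t)\le1\quad\text{for }\ell(I)\le t\le\ell(R).
\]
Then
\[
\sum_{I\in\mathcal E}|I|\,\big|u(x_I,\ell(I))-u(x_I,\ell(R))\big|\le C_{n,\beta}\,\epsilon^\beta|R|.
\]
\end{Lemma}

\begin{Theorem}\label{thm:quad}
If $1<p\le2$, then $\cQ\lesssim\cT$.
\end{Theorem}

\begin{proof}
If $\cT=0$, then $\cQ=0$ by \eqref{e:Ap}. Otherwise multiply $w$ by a constant so that $\cT=1$. Then $A_p(R):=\avg w_R\avg\sigma_R^{p-1}\lesssim1$. H\"older's inequality gives
\begin{equation}\label{e:hold}
\avg{h\sigma}_R^p\,w(R)\le A_p(R)\int_Rh^p\,d\sigma,\qquad h\ge0.
\end{equation}
This settles the case $p=2$. Let $p<2$, and fix $\beta$ with $2-p<\beta<1$. For $\lambda\in2^{\mathbb Z}$ with $\lambda\lesssim1$, put
\[
\cD_\lambda=\{R\in\cD:\lambda<A_p(R)\le2\lambda\},\qquad M_\lambda h=\sup_{R\in\cD_\lambda}\avg{h\sigma}_R\one_R.
\]
We will prove that
\begin{equation}\label{e:Ml}
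\|M_\lambda h\|_{L^p(w)}\lesssim\lambda^{-1/\beta}\|h\|_{L^p(\sigma)}.
\end{equation}

Let us first see that this suffices. Put $F=(\sum f_R^2)^{1/2}$ and $h_R=f_R^{2/p}F^{1-2/p}$, with $h_R=0$ where $F=0$. Then $\sum h_R^p=F^p$ and $f_R=h_R^{p/2}F^{1-p/2}$. By H\"older's inequality,
\[
\sum_{R\in\cD_\lambda}\avg{f_R\sigma}_R^2\one_R\le(M_\lambda F)^{2-p}\sum_{R\in\cD_\lambda}\avg{h_R\sigma}_R^p\one_R.
\]
Another application of H\"older's inequality, with \eqref{e:hold} and \eqref{e:Ml}, gives
\[
\Big\|\Big(\sum_{R\in\cD_\lambda}\avg{f_R\sigma}_R^2\one_R\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\lambda^{\frac12-\frac{2-p}{2\beta}}\|F\|_{L^p(\sigma)}.
\]
The exponent of $\lambda$ is positive, so we can sum over $\lambda$.

We prove \eqref{e:Ml} by checking the hypothesis of Lemma~\ref{l:saw}. Fix $Q\in\cD$ and a finite family of cubes $R\in\cD_\lambda$ contained in $Q$. Let $\mu=\sigma\one_Q$ and $u(x,t)=P_t*\mu(x)$. On $R$, the function $u(\cdot,\ell(R))$ is comparable to its value $\omega_R$ at the center, and $\avg\sigma_R\lesssim\omega_R$. Let $\mathcal S_k$ be the maximal cubes of our family among those with $2^k<\omega_R\le2^{k+1}$. It is enough to show that
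\begin{equation}\label{e:Y}
\sum_k2^{kp}\sum_{R\in\mathcal S_k}w(R)\lesssim\lambda^{-p/\beta}\sigma(Q).
\end{equation}
For $R\in\mathcal S_k$, the bounds $A_p(R)>\lambda$ and $\avg\sigma_R\lesssim2^k$ give
\begin{equation}\label{e:wR}
2^{-k(p-1)}|R|\lesssim\lambda^{-1}w(R).
\end{equation}

Let $\epsilon=(c_1\lambda)^{1/\beta}$, where $c_1$ is a small constant. Split $R\in\mathcal S_k$ into three sets. The set $E_1(R)$ is where $g\mu>\epsilon2^k$. The set $E_2(R)$ consists of the remaining points $x$ for which
\begin{equation}\label{e:stay}
\tfrac12u(x,\ell(R))\le u(x,t)\le2u(x,\ell(R))
\end{equation}
for all $t=2^{-i}\ell(R)$, $i\ge1$. The set $E_3(R)$ is the rest. If $x\in R\setminus E_1(R)$ and $u(x,t)\simeq2^k$, then \eqref{e:ball} and \eqref{e:Ap} show, for small $c_1$, that
\begin{equation}\label{e:dens}
\mu(B(x,t))\gtrsim2^kt^n,\qquad w(B(x,\sqrt n\,t))\lesssim2^{-k(p-1)}t^n.
\end{equation}

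For the first set, \eqref{e:D} and the testing condition give
\[
\sum_k2^{kp}\sum_{R\in\mathcal S_k}w(E_1(R))\lesssim\epsilon^{-p}\int_Q(g\mu)^p\,dw\lesssim\epsilon^{-p}\sigma(Q).
\]

On $E_2(R)$ we have $u(x,t)\simeq2^k$ for all $t\le\ell(R)$. So each point lies in boundedly many of the sets $E_2(R)$. By \eqref{e:dens}, $2^{kp}w(B)\lesssim\mu(B)$ for all small balls $B$ centered in $E_2(R)$. By differentiation of Radon measures \cite[Lemma 2.13]{Mattila}, $2^{kp}w(E_2(R))\lesssim\mu(E_2(R))$. Hence
\[
\sum_k2^{kp}\sum_{R\in\mathcal S_k}w(E_2(R))\lesssim\sigma(Q).
\]

For $x\in E_3(R)$, let $t_x$ be the largest $t=2^{-i}\ell(R)$ for which \eqref{e:stay} fails. Then $u(x,t)\simeq2^k$ for $t_x\le t\le\ell(R)$, while
\[
|u(x,t_x)-u(x,\ell(R))|\gtrsim2^k.
\]
Let $I_x\in\cD(R)$ be the cube of side $t_x$ containing $x$. By \eqref{e:dens}, $w(I_x)\lesssim2^{-k(p-1)}|I_x|$. The maximal cubes $I$ among the $I_x$ cover $E_3(R)$. Apply Lemma~\ref{l:good} to $\mu/(C2^k)$ and to any finite collection of these cubes. It gives $\sum|I|\lesssim\epsilon^\beta|R|$. By \eqref{e:wR},
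\[
w(E_3(R))\lesssim\epsilon^\beta2^{-k(p-1)}|R|\lesssim c_1w(R).
\]
For small $c_1$ we conclude that $w(R)\le2w(E_1(R))+2w(E_2(R))$, and \eqref{e:Y} follows.
\end{proof}

We can now prove Theorem~\ref{thm:1}. Let $p\le2$. For each family in Lemma~\ref{l:dom},
\[
\int\Big(\sum_{R\in\cR}u_R^2\Big)^{p/2}dw\le\sum_{R\in\cR}a_R^p\int_RS(\sigma\one_R)^p\,dw\le\cT^p\sum_{R\in\cR}a_R^p\sigma(R)\lesssim\cT^p\|f\|_{L^p(\sigma)}^p.
\]
The oscillation term is bounded by \eqref{e:osc} and Theorem~\ref{thm:quad}. These estimates are uniform in $k_1$. Letting $k_1\to\infty$, we obtain $\cN\lesssim\cT$.

\section{Proof of Lemma~\ref{l:good}}\label{s:good}

The idea is as follows. Where the points $x_I$ are dense, they control $\partial_tu$ on a whole cube, and orthogonality is available. The cubes where they are not dense satisfy a packing condition.

We may assume that $R=[0,1)^n$ and that $\mathcal E$ is nonempty. We may also assume that $\epsilon$ is small, since otherwise the claim follows from $0\le u\le1$. Let $\cY$ be the finite family of dyadic cubes $Q$ with $I\subset Q\subset R$ for some $I\in\mathcal E$.

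\smallskip
\emph{A Carleson estimate.} Put $W(Q)=5Q\times[\ell(Q)/4,4\ell(Q)]$. We claim that
\begin{equation}\label{e:carl}
t|\nabla u|\lesssim1\text{ on }W(Q)\text{ for }Q\in\cY,\qquad\sum_{Q\in\cY}\iint_{W(Q)}t|\nabla u|^2\,dy\,dt\lesssim1.
\end{equation}
Let $\delta(y)=\min_I(|y-x_I|+\ell(I))$ and $\chi(y,t)=\eta(\delta(y)/t)\eta(t)$. Here $\eta\ge0$ is a smooth cutoff equal to $1$ on $[0,C_1]$ and to $0$ on $[2C_1,\infty)$, and $C_1$ is so large that $\chi=1$ on each $W(Q)$. The function $\chi$ is Lipschitz, with compact support in the open upper half-space. On its support $u+t|\nabla u|\lesssim1$, by the hypothesis and Harnack's inequality. Also $|\nabla\chi|\lesssim1/t$, and $\nabla\chi$ vanishes unless $|y|\lesssim1$ and either $t\simeq\delta(y)$ or $t\simeq1$. Thus $\iint|\nabla\chi|\lesssim1$. Since $u$ is harmonic,
\[
\iint t|\nabla u|^2\chi=\frac12\iint u^2\partial_t\chi-\iint tu\,\nabla u\cdot\nabla\chi\lesssim1.
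\]
The sets $W(Q)$ have bounded overlap, so \eqref{e:carl} follows.

\smallskip
\emph{The increments of $u$.} Take $\zeta\in C_c^\infty(\frac12,2)$ with $\sum_k\zeta(2^{-k}t)=1$ for $t>0$. Put $\zeta_k(t)=\zeta(2^{-k}t)$ and
\[
\Gamma_k(y)=\Big(\int_{2^{k-1}}^{2^{k+1}}|t\partial_tu(y,t)|^2\frac{dt}t\Big)^{1/2},\qquad e_k(y)=-\frac{4^{-k}}2\int t^2\zeta_k(t)\,\partial_tu(y,t)\,dt.
\]
Since $\Delta_y\partial_tu=-\partial_t^3u$, two integrations by parts give
\[
d_k(y):=4^k\Delta e_k(y)=\frac12\int(t^2\zeta_k)''(t)\,\partial_tu(y,t)\,dt.
\]
Hence $|e_k|+|d_k|\lesssim\Gamma_k$. Note that $\sum_k\Gamma_k(x_I)^2\le2\epsilon^2$. The function $\frac12\sum_{\ell(I)\le2^k\le1}(t^2\zeta_k)''$ is bounded, equals $1$ on $(\ell(I),1)$, and is supported in $[\ell(I)/2,2]$. Therefore
\begin{equation}\label{e:incr}
\Big|u(x_I,1)-u(x_I,\ell(I))-\sum_{\ell(I)\le2^k\le1}d_k(x_I)\Big|\lesssim\epsilon.
\end{equation}

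\smallskip
\emph{Full and porous cubes.} Let $N\ge4$ be an integer and let $h$ be a small power of $2$. Both are chosen at the end. Constants may depend on $N$, but not on $h$. Call a dyadic cube $Q$ \emph{full} if every dyadic cube $Q'\subset3Q$ of side $h\ell(Q)$ belongs to $\cY$. Full cubes belong to $\cY$. Call $Q\in\cY$ \emph{porous} if some dyadic cube in $3Q$ of side $\ell(Q)$ is not full. Then
\begin{equation}\label{e:por}
\sum_{Q\text{ porous}}|Q|\lesssim h^{-n}.
\end{equation}
Indeed, the cubes $Q\subset R$ with $5Q\not\subset R$ have total measure $\lesssim1$. For any other porous $Q$, the cube $5Q$ meets a maximal cube $H$ of $\cD(R)\setminus\cY$ with $\ell(Q)\le\ell(H)/h$, and $Q\not\subset H$. Fix $H$. The corresponding cubes with $\ell(Q)\ge\ell(H)$ are boundedly many at each scale, so they contribute $\lesssim h^{-n}|H|$. Those with $\ell(Q)<\ell(H)$ lie within distance $C\ell(Q)$ of $\partial H$, so they contribute $\lesssim|H|$. The cubes $H$ are disjoint, and \eqref{e:por} follows.

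\smallskip
\emph{Sampling on full cubes.} For $Q'\in\cY$, put
\[
m(Q')=\min_{I\in\mathcal E,\ I\subset Q'}\Gamma_k(x_I),\qquad\text{where }2^k=\ell(Q')/h.
\]
All the cubes of $\cY$ that contain a given point contain a common $I\in\mathcal E$. So $\sum_{Q'\in\cY}m(Q')^2\one_{Q'}\le2\epsilon^2\one_R$, and
\begin{equation}\label{e:m}
\sum_{Q'\in\cY}m(Q')^2|Q'|\le2\epsilon^2.
\end{equation}
For a full cube $Q$ of side $2^k$, put
\[
E(Q)=\max_{0\le i\le3}\sup_{3Q}2^{ki}|\nabla^ie_k|,\qquad D(Q)=\sup_{3Q}2^{kN}|\nabla^Ne_k|.
\]
Interior estimates for the harmonic function $\partial_tu$ give $D(Q)^2|Q|\lesssim\iint_{W(Q)}t|\nabla u|^2$. By \eqref{e:carl}, $D(Q)\lesssim1$ and $\sum D(Q)^2|Q|\lesssim1$.

Let $\pi$ be a polynomial of degree less than $N$, and let $P$ be a cube. Then $\sup_P|\nabla\pi|\lesssim\ell(P)^{-1}\sup_P|\pi|$. So there is $m_0=m_0(n,N)$ such that $\sup_P|\pi|\le2\max_\nu|\pi(x_\nu)|$ whenever one point $x_\nu$ is chosen in each of the $m_0^n$ congruent subcubes of $P$. Assume $h\le1/m_0$. Every point of $3Q$ lies in a cube $P\subset3Q$ made of $m_0^n$ dyadic cubes $Q'$ of side $h\ell(Q)$. Each of these contains a point at which $|e_k|\lesssim m(Q')$. Let $\pi$ be the Taylor polynomial of $e_k$ of degree $N-1$ at the center of $P$. Then $\ell(P)^i|\nabla^i(e_k-\pi)|\lesssim h^ND(Q)$ on $P$ for $i\le3$. It follows that
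\[
E(Q)\lesssim h^{-3}\max_{Q'\subset3Q,\ \ell(Q')=h\ell(Q)}m(Q')+h^{N-3}D(Q).
\]
Put $\theta=h^{-3-n/2}\epsilon+h^{N-3}$. Using \eqref{e:m} and $|Q|=h^{-n}|Q'|$, we conclude that
\begin{equation}\label{e:E}
E(Q)\lesssim\theta,\qquad\sum_{Q\text{ full}}E(Q)^2|Q|\lesssim\theta^2.
\end{equation}

\smallskip
\emph{Orthogonality.} At each scale $2^k$, take a smooth partition of unity $\{\chi_Q\}$, with $\chi_Q$ supported in the interior of $2Q$ and $|\nabla^i\chi_Q|\lesssim2^{-ki}$. Define
\[
\tilde e_k=\sum_{Q\text{ full},\ \ell(Q)=2^k}\chi_Qe_k,\qquad F_k=4^k\Delta\tilde e_k,\qquad F=\sum_kF_k.
\]
The sum $\sum_k(2^k|\xi|)^4/(1+(2^k|\xi|)^6)$ is bounded uniformly in $\xi$. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{e:E},
\[
\|F\|_2^2\lesssim\sum_k\big(\|\tilde e_k\|_2^2+2^{6k}\|\nabla^3\tilde e_k\|_2^2\big)\lesssim\theta^2.
\]
Also $|F_k|+2^k|\nabla F_k|\lesssim\theta$, and $F_k=0$ for $k>0$.

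Let $I\in\mathcal E$. No cube of $\cY$ is strictly contained in $I$. So if $Q$ is full and $\ell(Q)\le\ell(I)$, then $2Q$ does not meet $I$. Thus $F_k=0$ on $I$ for $2^k\le\ell(I)$, and the oscillation of $F$ on $I$ is $\lesssim\theta$. Hence
\[
\sum_I|I|\,|F(x_I)|\lesssim\theta+\int_R|F|\lesssim\theta.
\]

Now let $I\subset Q\subset R$ with $\ell(Q)=2^k$. If $Q$ is not porous, then $\tilde e_k=e_k$ near $x_I$, so $F_k(x_I)=d_k(x_I)$. In any case, $|F_k(x_I)-d_k(x_I)|\lesssim\theta$. By \eqref{e:incr} and \eqref{e:por},
\[
\sum_I|I|\,|u(x_I,1)-u(x_I,\ell(I))|\lesssim\theta+\theta\sum_{Q\text{ porous}}|Q|\lesssim h^{-3-3n/2}\epsilon+h^{N-3-n}.
\]
Choose $h$ so that $h^{3+3n/2}\simeq\epsilon^{1-\beta}$, and choose $N=N(n,\beta)$ so large that $h^{N-3-n}\lesssim\epsilon^\beta$. The requirement $h\le1/m_0$ holds for small $\epsilon$. This completes the proof.

\section{Proof of Theorem~\ref{thm:2}}

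Throughout this section $p>2$. Note that $r/2=(p/2)'$ and $(p-2)r/2=p$. We start with sufficiency, so assume $\cT+\cT_*<\infty$. By Lemma~\ref{l:saw}, for every dyadic grid and every $h\ge0$,
\begin{equation}\label{e:H}
H=\sup_R\tau(R)^2\avg h_R^w\one_R\qquad\text{satisfies}\qquad\|H\|_{L^{r/2}(\sigma)}\lesssim\cT_*^2\|h\|_{L^{r/2}(w)}.
\end{equation}
By \eqref{e:low}, $\avg\sigma_R\avg w_R\lesssim\tau(R)^2$. Hence
\[
\int\sum_R\avg{f_R\sigma}_R^2\one_R\,h\,dw\le\sum_R\avg\sigma_R\avg w_R\avg h_R^w\int_Rf_R^2\,d\sigma\lesssim\int\sum_Rf_R^2\,H\,d\sigma.
\]
Duality and \eqref{e:H} give $\cQ\lesssim\cT_*$. By \eqref{e:osc} and Lemma~\ref{l:dom}, it remains to prove the following estimate.

\begin{Theorem}\label{thm:U}
Let $\cR$ be one of the families in Lemma~\ref{l:dom}, and let $U=(\sum_{R\in\cR}u_R^2)^{1/2}$. Then $\|U\|_{L^p(w)}\lesssim(\cT+\cT_*)\|f\|_{L^p(\sigma)}$.
\end{Theorem}

\begin{proof}
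Removing cubes from $\cR$ can only decrease $\ell_R$ for the cubes that remain. By monotone convergence we may therefore assume that $\cR$ is finite. Then $U\in L^p(w)$, because $\cT<\infty$. Put
\[
V=\Big(\sum_{R\in\cR}a_R^p\big(S(\sigma\one_R)+\avg\sigma_{3R}\big)^p\one_R\Big)^{1/p}.
\]
By the testing condition, \eqref{e:Ap}, and Lemma~\ref{l:dom}(2),
\begin{equation}\label{e:V}
\|V\|_{L^p(w)}^p\lesssim\cT^p\sum_Ra_R^p\sigma(3R)\lesssim\cT^p\|f\|_{L^p(\sigma)}^p.
\end{equation}

We need a continuity estimate. Let $\mu\ge0$ and $|x-x'|\lesssim\rho^j$. For $t\ge\rho^j$, \eqref{e:K} gives
\[
\|K_t*\mu(x)-K_t*\mu(x')\|\lesssim\Big(\frac{|x-x'|}t\Big)^\gamma\sum_{k:\,\rho^k\ge t}\Big(\frac t{\rho^k}\Big)^{2\gamma}b_k\mu(x).
\]
Apply Minkowski's inequality, and then iterate \eqref{e:drop}, recalling that $\rho^\gamma\ge4C_0$. The result is
\begin{equation}\label{e:cont}
\begin{split}
\Big(\int_{\rho^j}^\infty\|K_t*\mu(x)-K_t*\mu(x')\|^2\frac{dt}t\Big)^{1/2}&\lesssim\sum_{k\ge j}\Big(\frac{|x-x'|}{\rho^k}\Big)^\gamma b_k\mu(x)\\
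&\lesssim\Big(\frac{|x-x'|}{\rho^j}\Big)^\gamma\big(b_j\mu(x)+g\mu(x)\big).
\end{split}
\end{equation}

Let $R\subsetneq P$ be cubes of $\cR$, and let $P'$ be the largest cube of $\cR$ with $R\subset P'\subsetneq P$. On $R$ we have $\ell_P=\ell(P')$. Use \eqref{e:cont} with $\mu=\sigma\one_P$ and with the largest $j$ such that $\rho^j\le c\ell(P')$. For $x\in R$ we have $b_j\mu(x)\lesssim\avg\sigma_{3P'}$, and $a_P\le a_{P'}$ by Lemma~\ref{l:dom}(1). Therefore
\[
|u_P(x)-u_P(x')|\lesssim\Big(\frac{\ell(R)}{\ell(P')}\Big)^\gamma V(x),\qquad x,x'\in R.
\]
Distinct cubes $P$ give distinct cubes $P'$. Summing, we obtain
\[
U_R(x):=\Big(\sum_{P\supsetneq R}u_P(x)^2\Big)^{1/2}\le\inf_RU+CV(x),\qquad x\in R.
\]

Telescoping along the chain of cubes that contain a given point,
\[
U^p\lesssim\sum_Ru_R^2\,(U_R^2+u_R^2)^{\frac p2-1}\lesssim V^p+U^2V^{p-2}+\sum_Ru_R^2\,\big(\inf_RU\big)^{p-2}.
\]
We have $\int u_R^2\,dw\le a_R^2\tau(R)^2\sigma(R)$. Let $H$ be as in \eqref{e:H}, with $h=U^{p-2}$. The integral of the last sum against $w$ is at most
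\[
\int\sum_Ra_R^2\one_R\,H\,d\sigma\lesssim\|M_\sigma f\|_{L^p(\sigma)}^2\,\cT_*^2\,\|U\|_{L^p(w)}^{p-2}.
\]
With norms of $U$ and $V$ taken in $L^p(w)$, we have shown that
\[
\|U\|^p\lesssim\|V\|^p+\|U\|^2\|V\|^{p-2}+\cT_*^2\|f\|_{L^p(\sigma)}^2\|U\|^{p-2}.
\]
Since $\|U\|$ is finite, $\|U\|\lesssim\|V\|+\cT_*\|f\|_{L^p(\sigma)}$. Now use \eqref{e:V}.
\end{proof}

This proves $\cN\lesssim\cT+\cT_*$. For the converse we return to the original kernel $K$, and we must show that $\cT_*\lesssim\cN$. Fix a cube $Q$, finitely many $R\in\cD(Q)$, and numbers $a_R\ge0$. Let $f_\varepsilon=\sum\varepsilon_Ra_R\one_R$, with independent random signs $\varepsilon_R$. We claim that
\begin{equation}\label{e:rand}
\sum_Ra_R^2\one_R\,S(\sigma\one_R)^2\lesssim\mathbb E\,S(f_\varepsilon\sigma)^2.
\end{equation}
If $X$ is a Hilbert space, this follows from orthogonality.

Suppose instead that $K$ is supported in $B(0,A)$. For $x\in R$, the scales $t\ge\ell(R)/(2A)$ contribute at most $C\avg\sigma_R^2\lesssim g(\sigma\one_R)(x)^2$ to $S(\sigma\one_R)(x)^2$. These terms are covered by the Hilbert space case for $g$, together with \eqref{e:D}. For the other scales, fix $x$ and $t$, and consider the cubes $R\ni x$ with $\ell(R)>2At$. In each coordinate, $B(x,At)$ meets at most one of the hyperplanes that bound these cubes. So $R\cap B(x,At)$ takes at most $2^n$ values. On a class $\mathcal C$ of cubes with the same intersection, $K_t*(\sigma\one_R)(x)$ equals a fixed vector $v$. Conditioning on the signs in $\mathcal C$ and using Jensen's inequality,
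\[
\sum_{R\in\mathcal C}a_R^2\|v\|^2\le\mathbb E\|K_t*(f_\varepsilon\sigma)(x)\|^2.
\]
Summing over the classes and integrating in $t$ completes the proof of \eqref{e:rand}.

Integrate \eqref{e:rand} over $Q$ against $w$. The inequalities of H\"older and Khintchine give
\[
\sum_Ra_R^2\tau(R)^2\sigma(R)\lesssim\cN^2w(Q)^{2/r}\Big\|\sum_Ra_R^2\one_R\Big\|_{L^{p/2}(\sigma)}.
\]
Write $\max_R\tau(R)^2\one_R=\sum_R\tau(R)^2\one_{E_R}$, with disjoint sets $E_R\subset R$. Given $\phi\ge0$ in $L^{p/2}(\sigma)$, take $a_R^2=\avg{\phi\one_{E_R}}_R^\sigma$. By duality and the dyadic maximal theorem in $L^{r/2}(\sigma)$, we have $\|\sum a_R^2\one_R\|_{L^{p/2}(\sigma)}\lesssim\|\phi\|_{L^{p/2}(\sigma)}$. Thus
\[
\int\max_R\tau(R)^2\one_R\,\phi\,d\sigma\lesssim\cN^2w(Q)^{2/r}\|\phi\|_{L^{p/2}(\sigma)}.
\]
Duality and monotone convergence now give $\cT_*\lesssim\cN$.

\medskip
It remains to show that the two conditions are independent. First let $w=\delta_0$ and $d\sigma=|x|^a\,dx$, where $a=n/(p-1)$. If $0\in Q$ and $\ell=\ell(Q)$, then $\sigma(Q)\simeq\ell^{n+a}=\ell^{ap}$. By \eqref{e:K},
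\[
\|K_t*(\sigma\one_Q)(0)\|\lesssim\ell^a\min\{(t/\ell)^{\gamma'},(\ell/t)^n\},\qquad\gamma'=\min\{a/2,\gamma\}.
\]
So $S(\sigma\one_Q)(0)\lesssim\ell^a$, and $\cT<\infty$. On the other hand, for $R_k=[0,2^{-k})^n$ we have
\[
\tau(R_k)^2\gtrsim\avg\sigma_{R_k}\avg w_{R_k}\simeq2^{ka(p-2)}.
\]
Hence $\tau(R_k)^r\sigma(R_k\setminus R_{k+1})\gtrsim1$ for every $k\ge0$, and $\cT_*=\infty$.

Next let $\sigma=\delta_0$ and $dw=|x|^{n(p-1)}dx$. By \eqref{e:K} and \eqref{e:D}, $S\delta_0(x)\simeq|x|^{-n}$, so $\cT=\infty$. If $0\in R\subset Q$, then $\tau(R)^2\lesssim\ell(R)^{n(p-2)}$, and so $\tau(R)^r\lesssim\ell(Q)^{np}\simeq w(Q)$. Thus $\cT_*<\infty$. This completes the proof of Theorem~\ref{thm:2}.

\end{document}
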